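\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{CorC}{Corollary C}
\newtheorem*{ThmD}{Theorem D}
\newtheorem*{ThmE}{Theorem E}
\newtheorem*{ProbOne}{Problem 1}
\newtheorem*{ProbTwo}{Problem 2}

\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathcal W}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\numberwithin{equation}{section}

\begin{document}
\title[Clifford codes and stabilizer codes]{Clifford codes, groups of central type and stabilizer codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

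\begin{abstract}
Clifford codes are quantum codes attached to normal subgroups of an error group, and stabilizer codes are those
attached to abelian ones. Klappenecker and R\"otteler asked whether a Clifford code on a composite system can be
better than every stabilizer code. We show that it cannot. A Clifford code of distance at least two is a stabilizer
code for the same error group. Moreover, every Clifford code, and every Clifford subsystem code, is carried by local
unitaries to a stabilizer code, respectively a stabilizer subsystem code, for the Weyl operators of finite abelian
groups. We then drop the normality assumption and study the weak stabilizer codes and the induced codes of nice
error bases. Their parameters are attained by stabilizer codes if the Sylow subgroups of the index groups have small
nilpotency class, and in particular in every square-free local dimension. In any dimension, those which are MDS of
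distance at least three are stabilizer codes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}
In 1996 E. Knill \cite{Knill} proposed to construct quantum codes from normal subgroups of irreducible groups of
unitary operators. Abelian normal subgroups of the Pauli group give the stabilizer codes of D. Gottesman \cite{Got}
and of A.R. Calderbank, E.M. Rains, P.W. Shor and N.J.A. Sloane \cite{CRSS}. This paper determines whether the
additional freedom in Knill's construction leads to better codes.

Let $\T$ be the group of complex numbers of modulus one. An {\it error group} on a Hilbert space of finite
dimension $q$ is an irreducible group $E$ of unitary operators which contains $\T$, and whose {\it index group}
$G=E/\T$ is finite. One always has $|G|\geq q^2$, and $E$ is {\it nice} if equality holds. The index groups of nice
error groups are the groups of {\it central type}. All subgroups $H$ of an error group are assumed to contain $\T$,
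and we write $\bar H=H/\T$.

\begin{example}\label{weyl}
Let $B$ be a finite abelian group. The scalars, the translations and the multiplications by characters generate a
nice error group $\W(B)$ on $\ell^2(B)$, with index group $B\times\hat B$. Its elements are the {\it Weyl
operators} of $B$. For $B=\Z/2$ this is the Pauli group.
\end{example}

Fix error groups $E_1,\dots,E_n$ on spaces $V_i$ of dimensions $q_i\geq 2$, with index groups $G_i$. Then
$$E=E_1\otimes\cdots\otimes E_n$$
is an error group on $V=V_1\otimes\cdots\otimes V_n$, with index group $G=\prod_iG_i$. For a set of sites
$I\subseteq\{1,\dots,n\}$ we denote the partial products by $V_I$, $E_I$, $G_I$ and $q_I$. Operators on $V_I$ act
on $V$ in the obvious way.

A {\it code} is a nonzero subspace $Q\subseteq V$. Let $\Pi$ be its orthogonal projection and $K$ its dimension.
A set $I$ is {\it correctable} if
\begin{equation}\label{KL}
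\Pi X\Pi\in\C\Pi\quad\text{for every } X\in\End(V_I),
\end{equation}
and it is {\it pure} if $\Pi X\Pi=0$ for every traceless $X\in\End(V_I)$. The code has {\it distance} at least $d$
if all sets of fewer than $d$ sites are correctable, and it is {\it pure of distance} $d$ if they are all pure.
For $K=1$ only the second notion is of interest.

A {\it Clifford code} for $E$ is an isotypic component of $V$ under a normal subgroup $N\lhd E$. If $N$ can be
chosen abelian, the code is a {\it stabilizer code for $E$}. Otherwise it is a {\it true} Clifford code. Finally, we
call $Q$ a {\it Pauli stabilizer code} if, under suitable unitary identifications $V_i\cong\ell^2(B_i)$, it is a
stabilizer code for $\W(B_1)\otimes\cdots\otimes\W(B_n)$.

A. Klappenecker and M. R\"otteler \cite{KR2} proved that there are no true Clifford codes when the index group is
abelian. They found the first true Clifford code in \cite{KR3}, and listed those of small error groups in
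\cite{KR4}. More examples are due to M. Hagiwara and H. Imai \cite{HI} and to J. Eidesen \cite{Eid}. The concluding
section of \cite{KR4} presents the following as one of the main open problems of the theory (see also
\cite[\S I]{KR2}).

\begin{ProbOne}
Is there a true Clifford code on a composite system which is better than any stabilizer code?
\end{ProbOne}

The stabilizer codes in this comparison may be taken either from the given error group, as in \cite{KR4}, or from
the Weyl operators. The answer is negative in both cases. We begin with the first.

\begin{ThmA}
A Clifford code for $E$ of distance at least $2$ is a stabilizer code for $E$. In other words, every true Clifford
code fails to detect some error on a single site.
\end{ThmA}

The proof, given in \S\ref{proofA}, is short. It does not exclude that the stabilizer codes of a non-abelian index
group are better than the Pauli ones. Nor does it apply to subsystem codes. Recall from \cite{KS} that a Clifford
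code factors as $Q=Q_{\rm log}\otimes Q_{\rm gauge}$, where $N$ spans $1\otimes\End(Q_{\rm gauge})$. The
corresponding {\it Clifford subsystem code} stores information in $Q_{\rm log}$ only, and may protect it well even
if $Q$ has distance $1$. Our second theorem deals with both points, and makes no assumption on the distance.

\begin{ThmB}
Let $Q$ be an isotypic component of a normal subgroup $N\lhd E$. There exist nice error groups $E_i'$ on the spaces
$V_i$, with abelian index groups, and a normal subgroup $N'$ of $E_1'\otimes\cdots\otimes E_n'$ such that
\begin{enumerate}
\item $Q$ is an isotypic component of $N'$, and
\item $N$ and $N'$ span the same algebra of operators on $Q$.
\end{enumerate}
In particular, $Q$ is a Pauli stabilizer code.
\end{ThmB}

Theorem B is proven in \S\ref{proofB}. At each site $N$ determines an algebra with a grading by an abelian group,
and the main step refines this grading to the natural grading of a twisted group algebra. The groups $E_i$ need not
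be nice in Theorems A and B.

\begin{CorC}
Clifford codes and Pauli stabilizer codes are the same subspaces of $V_1\otimes\cdots\otimes V_n$, when the error
groups $E_i$ are allowed to vary. Hence the two classes have the same parameters. Likewise, every Clifford subsystem
code is carried by local unitaries to a subsystem code whose gauge group consists of Weyl operators.
\end{CorC}

Both theorems depend on normality. Eidesen \cite{Eid} introduced two classes of codes which do without it. Let $Q$
be the isotypic component of $V$ that corresponds to an irreducible character $\chi$ of an arbitrary subgroup
$H\leq E$. Then $Q$ is a {\it weak stabilizer code} if $\chi(1)=1$. We call it an {\it induced code} if $V$ is
induced from the $H$-module $Q$. For nice error groups these classes already contain codes which are not Clifford
codes for $E$ (Example \ref{diagonal}). This suggests

\begin{ProbTwo}
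Can a weak stabilizer code or an induced code for nice error groups be better than every Pauli stabilizer code?
\end{ProbTwo}

We answer Problem 2 under a condition on the Sylow subgroups.

\begin{ThmD}
Suppose that the $E_i$ are nice, and that for every prime $p$ the Sylow $p$-subgroups of the $G_i$ have nilpotency
class at most $\max(1,p-2)$. Let $Q$ be a weak stabilizer code or an induced code. Then there is a Pauli stabilizer
code $Q'\subseteq V$ with $\dim Q'=\dim Q$, such that every set which is correctable (respectively pure) for $Q$ is
correctable (respectively pure) for $Q'$.
\end{ThmD}

A nontrivial group of order $p^{2m}$ has class at most $2m-1$. So the condition holds for {\it all} nice error
groups if every prime power $p^m$ which divides some $q_i$ satisfies $m\leq\max(1,\frac{p-1}2)$, for instance if
the $q_i$ are square-free. Theorem D is proven in \S\ref{proofD}. For pure codes, the distance itself bounds the
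nilpotency class.

\begin{ThmE}
Suppose that the $E_i$ are nice. Let $Q$ be a weak stabilizer code or an induced code which is pure of distance
$d\geq3$.
\begin{enumerate}
\item If $c\geq1$ and $n\leq(c+2)(d-2)+1$, then every $G_i$ is nilpotent of class at most $c$.
\item If all $q_i$ are equal to $q$ and $Q$ is MDS, that is $K=q^{n-2d+2}$, then every $G_i$ is abelian.
\end{enumerate}
In particular, if $n\leq 3d-5$ or $Q$ is MDS, then $Q$ is itself a Pauli stabilizer code.
\end{ThmE}

A proof can be found in \S\ref{proofE}. Purity is automatic for MDS codes \cite{Rains}.

Two limitations should be stated. Problem 2 remains open in the cases not covered by Theorems D and E, the first
of which has $q_i=4$. Also, the abelian groups $B_i$ in a Pauli stabilizer code are arbitrary. We do not compare
different abelian groups of the same order, such as $\Z/4$ and $\Z/2\times\Z/2$.

\section{Error groups and twisted group algebras}
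This section collects the facts on projective representations that are used later. Apart from
Lemma \ref{extend} they are standard, and we refer to \cite{Kar} and \cite[\S3]{GS}.

\subsection{Nice error groups}\label{nice}
Let $H$ be a group of unitary operators containing $\T$, with $\bar H$ finite. We only consider $H$-modules on
which $\T$ acts by scalar multiplication. A choice of coset representatives gives a $2$-cocycle $f$ on $\bar H$, and
these modules are those of the twisted group algebra $\C^f\bar H$. A sum over $\bar H$ is taken over
representatives, and its terms will not depend on their choice. A character $\chi$ is irreducible if and only if
\begin{equation}\label{norm}
\sum_{h\in\bar H}|\chi(h)|^2=|\bar H|.
\end{equation}
Hence an error group is nice if and only if its non-scalar elements are traceless. In this case $\C^fG$ is a full
matrix algebra, and so has a unique irreducible module. Tensor products of nice error groups are nice.

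We write $m_p$ for the $p$-part of an integer $m$. The next lemma is due to F.R. DeMeyer and G.J. Janusz.

\begin{lemma}\label{sylow}(see \cite{DJ})
Let $E$ be a nice error group on a space $V$ of dimension $q$, and let $E^{(p)}$ be the preimage of a Sylow
$p$-subgroup of its index group. Then $V$ is a multiple of an irreducible $E^{(p)}$-module $V^{(p)}$ of dimension
$q_p$, on which $E^{(p)}$ is a nice error group.
\end{lemma}
\begin{proof}
The character of $V$ vanishes off $\T$, so an irreducible $E^{(p)}$-module $W$ occurs in $V$ with multiplicity
$q\dim W/q_p^2$. Thus $q_p$ divides $\dim W$. The twisted group algebra has dimension $q_p^2$, so $W$ is unique and
$\dim W=q_p$.
\end{proof}

\subsection{Abelian index groups}\label{abelian}
For a finitely generated abelian group $A$, taking commutators identifies $H^2(A,\T)$ with the group
$\mathrm{Hom}(\Lambda^2A,\T)$ of alternating forms. Let $D$ be a group of unitary operators containing $\T$, with
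$\bar D$ finite and abelian, and let $R$ be the radical of its commutator form. Then $D$ has $|R|$ irreducible
modules. They are distinguished by the action of the center $Z(D)$, and their characters satisfy
\begin{equation}\label{degree}
\chi(1)^2=[\bar D:R].
\end{equation}
If $R$ is trivial, the form is {\it symplectic}. In this case $\bar D\cong B\times\hat B$ with the standard form,
and $D$ acts on its irreducible module as $\W(B)$ does, up to unitary equivalence. This gives the following form of
the main result of \cite{KR2}.

\begin{lemma}\label{pauli}
Suppose that the $E_i$ are nice with abelian index groups. Then every subgroup $H\leq E$ is normal, and its
isotypic components are joint eigenspaces of $Z(H)$. They are therefore Pauli stabilizer codes.
\end{lemma}

In the same situation let $S\leq G$ be isotropic. Its preimage in $E$ is abelian, and a joint eigenspace has
dimension $\dim V/|S|$. An element of $E$ whose image is outside $S^\perp$ moves this eigenspace to an orthogonal
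one. Therefore
\begin{equation}\label{stabcrit}
I\text{ is correctable if }S^\perp\cap G_I\leq S,\quad\text{and pure if }S^\perp\cap G_I\text{ is trivial}.
\end{equation}

The next lemma recognizes the groups which consist of Weyl operators.

\begin{lemma}\label{extend}
Let $D$ be a group of unitary operators on a space $U$, containing $\T$. Suppose that $\bar D$ is finite and
abelian, and that the non-scalar elements of $D$ are traceless. Then $D$ is contained in a nice error group on $U$
with abelian index group.
\end{lemma}
\begin{proof}
Write $\bar D$ additively, and let $\beta$ be its commutator form, with radical $R$. We first embed
$(\bar D,\beta)$ in a symplectic abelian group of order $|\bar D||R|$.

Suppose that a prime $p$ divides $|R|$. Choose a character $\psi$ of $\bar D$ whose restriction to $R$ has order
$p$. Since $\psi^p$ is trivial on $R$, we have $\psi^p=\beta(a,-)$ for some $a\in\bar D$. Now
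$\psi(a)^p=\beta(a,a)=1$, so after adding an element of $R$ to $a$ we may assume that $\psi(a)=1$. Extend $\beta$
to an alternating form on $\bar D\oplus\Z t$ by $\beta(t,x)=\psi(x)$. The element $pt-a$ is in the radical of this
form. The quotient by it contains $\bar D$ with index $p$, and its radical is $R\cap\ker\psi$, which has index $p$
in $R$. Repeating this step gives the embedding.

The resulting symplectic group is the index group of a nice error group $E_0$ on a space $U_0$ of dimension
$|R|\sqrt{[\bar D:R]}$. The preimage of $\bar D$ in $E_0$ has commutator form $\beta$, so it may be identified
with $D$. The characters of the $D$-modules $U$ and $U_0$ vanish off $\T$. Hence each of them contains all the
irreducible $D$-modules with equal multiplicities. By \eqref{degree}, the multiplicity in $U_0$ is one. Thus $U$ is
unitarily equivalent to $U_0\otimes\C^m$ for some $m$, and $D\leq E_0\otimes\W(\Z/m)$.
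\end{proof}

\subsection{Terminology}
In \cite{KR2,KR4} error groups are finite and nice. Adjoining $\T$ to a finite error group and to its subgroups
changes neither normality, nor commutativity, nor isotypic components, so the codes are the same. A transversal of
$\T$ in a nice error group is a {\it nice error basis}. Error groups which need not be nice are the {\it projective
error models} of \cite{Eid}. Our induced codes are called Clifford codes in \cite{Eid}. The later paper \cite{EKN}
requires the inducing subgroup to be normal, and so its Clifford subspace codes are covered by Theorems A and B.

\section{Codes of normal subgroups}
Theorem A is proven in \S\ref{proofA}. In \S\ref{refinesec} we work on a single site, and in \S\ref{proofB} the
sites are put together to prove Theorem B.

Both proofs use a familiar property of normal subgroups of direct products, which G.D. Forney \cite{For} applied to
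classical group codes. Let $N\lhd E$, and put
$$N_i=N\cap E_i,\qquad M=N_1N_2\cdots N_n.$$
Since $N$ and $E_i$ are normal in $E$, so are $N_i$ and $M$, and
\begin{equation}\label{comm}
[N,E_i]\leq N_i,\qquad [N,E]\leq M.
\end{equation}

\subsection{Proof of Theorem A}\label{proofA}
Let $Q$ be an isotypic component of $N$. Let $S$ be the subgroup of elements of $N$ which act on $Q$ as scalars,
and let $\lambda:S\to\T$ be the corresponding character. The elements of $N_i$ preserve $Q$ and act on one site, so
they lie in $S$ by \eqref{KL}. Hence $M\leq S\leq N$, and $S$ is normal in $E$ by \eqref{comm}. It follows that $S$
acts by scalars on every translate $gQ$, $g\in E$. These translates span $V$, so $S$ is abelian.

Let $Q'\supseteq Q$ be the $\lambda$-eigenspace of $S$. Since $N$ preserves $Q$, it fixes $\lambda$ and preserves
$Q'$. Let $x\in N\setminus S$. As $Q$ is isotypic, Schur's lemma gives $y\in N$ which does not commute with $x$ on
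$Q$. By \eqref{comm} we have $[x,y]\in S$, and so $\lambda([x,y])\neq1$. Thus, on every $N$-submodule of $Q'$, the
operator $x$ is conjugate to a multiple of itself by a scalar other than $1$, and so it is traceless there.

The characters of the irreducible $N$-submodules of $Q'$ therefore vanish off $S$, and on $S$ they are multiples of
$\lambda$. Being proportional, they are equal. Hence $Q'$ is isotypic, and $Q'=Q$. \qed

\subsection{Refining a grading}\label{refinesec}
In the next proposition, the subspaces $R_a$ are the homogeneous components of a graded-simple algebra when $E$ is
nice. Such algebras are matrix algebras over twisted group algebras by a theorem of Y.A. Bahturin, S.K. Sehgal and
M.V. Zaicev \cite{BSZ}. We need a unitary basis which is compatible with the given representation, and we construct
it directly. The sum of the $R_a$ is not assumed to be direct.

\begin{proposition}\label{refine}
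Let $E$ be an error group on a space $V$, and let $L\leq Y$ be subgroups of $E$ with $[Y,E]\leq L$. Let $U$ be the
sum of one $Y$-orbit of isotypic components of $L$. For $a\in A=Y/L$, let $R_a\subseteq\End(U)$ be the span of the
restrictions to $U$ of the elements of the coset $a$. Then $\dim U$ divides $\dim V$, and there is a nice error
group $F$ on $U$, with abelian index group, such that every $R_a$ is spanned by elements of $F$.
\end{proposition}
\begin{proof}
Both $L$ and $Y$ are normal in $E$, and $A$ is abelian. By Clifford's theorem $V$ is the direct sum of the distinct
translates of $U$. So $\dim U$ divides $\dim V$, and the stabilizer $T$ of $U$ in $E$ acts irreducibly on $U$.

{\it Step 1: the spaces $R_a$.} The isotypic components of $L$ in $U$ are indexed by a quotient $\Omega=A/A_0$, on
which $A$ acts by translations. Their irreducible constituents have a common dimension $r$. We may therefore write
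$$U=\C^r\otimes U',\qquad U'=\bigoplus_{\omega\in\Omega}U'_\omega,\qquad R_1=M_r(\C)\otimes\C^\Omega,$$
where a function in $\C^\Omega$ acts on $U'_\omega$ by its value at $\omega$. Let $\Delta$ be the unitary group of
$\C^\Omega$.

An element $x$ of the coset $a$ induces a $*$-automorphism of $R_1$. Up to conjugation by a unitary $y\in R_1$, this
automorphism is the translation by $a$ on the second factor. Then $y^{-1}x$ commutes with $M_r(\C)\otimes1$, so
$y^{-1}x=1\otimes u_a$, where $u_a$ is unitary and maps $U'_\omega$ onto $U'_{a\omega}$. We take $u_1=1$. Since
$R_a=R_1x$ and $R_aR_b=R_{ab}$, we get
\begin{equation}\label{crossed}
R_a=M_r(\C)\otimes\C^\Omega u_a,\qquad u_au_b\in\Delta u_{ab}.
\end{equation}

{\it Step 2: making the commutators scalar.} By \eqref{crossed}, the $u_a$ with $a\in A_0$ define a projective
representation on $U'_1$. Its cohomology class need not extend to $A$, so we pass to a free cover. Let $\Gamma\to A$
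be a surjection from a free abelian group of finite rank, and let $\Gamma_0$ be the preimage of $A_0$. For
$\gamma\in\Gamma$ with image $a$ write $u_\gamma=u_a$. The map $\Lambda^2\Gamma_0\to\Lambda^2\Gamma$ is injective
and $\T$ is divisible, so the restriction
$$H^2(\Gamma,\T)\to H^2(\Gamma_0,\T)$$
is onto. Hence, after rescaling, the projective representation of $\Gamma_0$ on $U'_1$ has a cocycle which is
restricted from $\Gamma$, and we can induce it to $\Gamma$.

Choose a transversal of $\Gamma_0$, and identify the induced space with $U'$ by $t\otimes v\mapsto u_tv$, for $t$ in
the transversal and $v\in U'_1$. We obtain a unitary projective representation $\gamma\mapsto w_\gamma$ of $\Gamma$
on $U'$. Suppose that $\gamma t=t'\gamma_0$, with $t'$ in the transversal and $\gamma_0\in\Gamma_0$. Then both
$w_\gamma u_t$ and $u_\gamma u_t$ restrict on $U'_1$ to scalar multiples of $u_{t'}u_{\gamma_0}$. Therefore
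\begin{equation}\label{wgamma}
w_\gamma\in\Delta u_\gamma.
\end{equation}

Let $D$ be the set of operators
$$x\otimes\xi w_\gamma,\qquad x\in\W(\Z/r),\quad \xi\in\hat\Omega\subseteq\Delta,\quad\gamma\in\Gamma.$$
Conjugation by $w_\gamma$ translates $\xi$, and so multiplies it by a scalar. Thus $D$ is a group and $\bar D$ is
abelian. If $\gamma$ maps to $1\in A$, then $w_\gamma$ is a function on $\Omega$ which every translation multiplies
by a scalar, that is, a multiple of a character. Hence $\bar D$ is finite. By \eqref{crossed} and \eqref{wgamma},
every element of $D$ lies in some $R_a$, and every $R_a$ is spanned by elements of $D$.

{\it Step 3: traces.} By Lemma \ref{extend} it remains to show that a non-scalar $z\in D$ is traceless. It is enough
to conjugate $z$ to a multiple of itself by a scalar other than $1$. If $z$ is not central in $D$, this is done by an
element of $D$.

Otherwise $z$ lies in $R_a\cap\mathcal Z$ for some $a$, where $\mathcal Z$ is the center of the algebra
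$\sum_aR_a$. Since $A$ is transitive on $\Omega$, we have $R_1\cap\mathcal Z=\C$. Multiplication by
$z^{-1}\in R_{a^{-1}}$ then shows that $R_a\cap\mathcal Z=\C z$. The condition $[Y,E]\leq L$ implies that $T$
normalizes every $R_b$, and hence also $\mathcal Z$ and the line $\C z$. Since $T$ is irreducible on $U$ and $z$ is
not a scalar, $T$ acts nontrivially on this line.
\end{proof}

\subsection{Proof of Theorem B}\label{proofB}
Let $Y_i\leq E_i$ be the preimage of the projection of $\bar N$ to $G_i$. By \eqref{comm},
$$[Y_i,E_i]=[N,E_i]\leq N_i.$$
The isotypic components of $M$ in $V$ are the tensor products of isotypic components of the $N_i$. By Clifford's
theorem, $Q$ is contained in the sum of one $N$-orbit of them. Consequently
$$Q\subseteq U=U_1\otimes\cdots\otimes U_n,$$
where $U_i$ is the sum of one $Y_i$-orbit of isotypic components of $N_i$. The space $U$ is $N$-invariant. Apply
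Proposition \ref{refine} to $N_i\leq Y_i\leq E_i$, and let $F_i$ be the resulting error group on $U_i$.

Let $\mathcal R\subseteq\End(U)$ be the $*$-algebra spanned by $N$. For $x=x_1\otimes\cdots\otimes x_n\in N$, the
span of the coset $xM$ is the tensor product of the spans of the cosets $x_iN_i$. Its restriction to $U$ is
therefore spanned by elements of $F=F_1\otimes\cdots\otimes F_n$. Thus the group $N''=F\cap\mathcal R$ spans
$\mathcal R$. In particular, $N''$ and $N$ have the same isotypic components in $U$, and span the same algebra on
each of them.

Put $m_i=q_i/\dim U_i$. Choose a unitary identification $V_i\cong U_i\otimes\ell^2(\Z/m_i)$ which takes $u\in U_i$
to $u\otimes\delta_0$, and define
$$E_i'=F_i\otimes\W(\Z/m_i).$$
This is a nice error group with abelian index group. Let $N'$ be generated by $N''\otimes1$ and by the
multiplications by characters on the spaces $\ell^2(\Z/m_i)$. The latter commute with $N''\otimes1$, and their
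common fixed space is $U$. Hence $N'$ satisfies (1) and (2). By Lemma \ref{pauli}, $N'$ is normal and $Q$ is a Pauli
stabilizer code. \qed

\medskip
Corollary C follows, since a Pauli stabilizer code is a Clifford code by definition, and the factorization
$Q=Q_{\rm log}\otimes Q_{\rm gauge}$ is determined by the algebra in (2).

\section{Codes of arbitrary subgroups}
In this section, except for Example \ref{frames}, the groups $E_i$ are nice. In \S\ref{count} correctability is
shown to imply an identity between orders of subgroups. In \S\ref{linear} we replace the index groups by abelian
groups while keeping these orders. Theorems D and E are then proven in \S\ref{proofD} and \S\ref{proofE}, and
\S\ref{examples} contains two examples.

\subsection{A counting condition}\label{count}
Put $\nu=\dim V$, so that $|G|=\nu^2$. Let $Q$ be the isotypic component of an irreducible character $\chi$ of a
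subgroup $H\leq E$. Then
\begin{equation}\label{proj}
\Pi=\frac{\chi(1)}{|\bar H|}\sum_{h\in\bar H}\overline{\chi(h)}\,h,\qquad
K=\tr\Pi=\frac{\chi(1)^2\nu}{|\bar H|}.
\end{equation}
If $Q$ is an induced code, then it is irreducible under $H$. So the two cases of interest are
\begin{equation}\label{cases}
\chi(1)=1,\ \ |\bar H|=\nu/K\qquad\text{and}\qquad \chi(1)=K,\ \ |\bar H|=\nu K.
\end{equation}
For a set of sites $I$, let $\bar H_I$ be the projection of $\bar H$ to $G_I$, and let $H_I\leq E_I$ be its
preimage.

\begin{lemma}\label{counting}
If $I$ is correctable for $Q$, then
\begin{equation}\label{identity}
|\bar H_I|\cdot|\bar H\cap G_I|=|G_I|.
\end{equation}
If $I$ is pure, then $\bar H\cap G_I$ is trivial and $\bar H_I=G_I$.
\end{lemma}
\begin{proof}
The group $L=H\cap E_I$ preserves $Q$, so by \eqref{KL} it acts on $Q$ through a linear character $\lambda$. Let
$U\subseteq V_I$ be the $\lambda$-eigenspace of $L$. Its projection is
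$|\bar L|^{-1}\sum_{x\in\bar L}\overline{\lambda(x)}x$, and so $\dim U=q_I/|\bar L|$. The group $H_I$ normalizes
$L$ and fixes $\lambda$, because $H$ does. Hence it preserves $U$. By the formula for the projection, the elements
of $H_I\setminus L$ are traceless on $U$.

We claim that $U$ is irreducible under $H_I$. Let $e\in\End(V_I)$ be the orthogonal projection onto a nonzero
submodule $U'\subseteq U$, and let $J$ be the complement of $I$. For $h=h_I\otimes h_J\in H$, the trace of $he$ on
$V$ is $\tr(h_Ie)\tr(h_J)$, which vanishes unless $h\in L$. Thus \eqref{proj} gives
$$\tr(\Pi e)=\frac{\chi(1)^2}{|\bar H|}\,|\bar L|\,q_J\dim U'=K\,\frac{\dim U'}{\dim U}.$$
Since $e$ commutes with $H$, the operator $\Pi e=\Pi e\Pi$ is a nonzero projection. By \eqref{KL} it equals $\Pi$.
Hence $U'=U$, as claimed.

Now \eqref{norm} yields $|\bar L|(\dim U)^2=|\bar H_I|$, which is \eqref{identity}. If $I$ is pure, then a
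non-scalar $x\in L$ would satisfy both $\Pi x\Pi=0$ and $\Pi x\Pi=\lambda(x)\Pi$. So $\bar L$ is trivial, and
$\bar H_I=G_I$ by \eqref{identity}.
\end{proof}

\subsection{Linearization}\label{linear}
The Lazard correspondence \cite{Laz} endows the underlying set of a finite $p$-group of class less than $p$ with
the structure of a Lie ring. Subgroups are subrings, and the construction commutes with quotients and direct
products. We use the following part of Kirillov's orbit method for these groups.

\begin{theorem}\label{orbit}(see \cite{BS})
Let $p$ be an odd prime, and let $P$ be a finite $p$-group of class less than $p$, with Lie ring $\mathfrak p$.
There is a surjection $\varphi\mapsto\chi_\varphi$ from the characters of the additive group of $\mathfrak p$ onto
the irreducible characters of $P$, with the following properties. The center of $P$ acts in $\chi_\varphi$ through
$\varphi$, and $\chi_\varphi(1)^2$ is the index of the radical of the alternating form
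$(x,y)\mapsto\varphi([x,y])$.
\end{theorem}

\begin{proposition}\label{lin}
Suppose that the $G_i$ are $p$-groups (possibly trivial) of class at most $\max(1,p-2)$. Let $\chi$ be an irreducible
character of a subgroup $H\leq E$. Then the underlying set of each $G_i$ carries the structure of a symplectic
abelian group $\fg_i$, such that the set $\bar H$ is a subgroup $\fh$ of the orthogonal sum
$\fg=\bigoplus_i\fg_i$, and
\begin{equation}\label{rank}
[\fh:\fh\cap\fh^\perp]=\chi(1)^2.
\end{equation}
\end{proposition}
\begin{proof}
If all the $G_i$ are abelian, take their commutator forms and apply \eqref{degree}. We may thus assume that $p$ is
odd and that the classes are at most $p-2$.

Let $P_i$ be the group of elements of determinant one in $E_i$, and let $Z_i=P_i\cap\T$. Then $P_i$ is a finite
$p$-group with $P_i/Z_i=G_i$, so its class is less than $p$. Let $\mathfrak p_i$ and $\fg_i$ be the Lie rings of
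$P_i$ and $G_i$. Let $\tilde H$ be the preimage of $\bar H$ in the direct product $\prod_iP_i$. We regard $\chi$ as
an irreducible character of $\tilde H$, in which each $Z_i$ acts by scalar multiplication.

By Theorem \ref{orbit}, $\chi=\chi_\varphi$ for an additive character $\varphi$ of the Lie ring of $\tilde H$.
Extend $\varphi$ to an additive character $\prod_i\varphi_i$ of $\bigoplus_i\mathfrak p_i$. Then $\varphi_i$ is the
inclusion $Z_i\to\T$ on $Z_i$. Since $E_i$ is nice, $V_i$ is the only irreducible $P_i$-module on which $Z_i$ acts
in this way. Hence $\chi_{\varphi_i}(1)^2=q_i^2=[P_i:Z_i]$, and so the radical of $\varphi_i([x,y])$ is exactly
$Z_i$. This form therefore descends to a symplectic form on $\fg_i$.

The subgroup $\bar H$ is a Lie subring $\fh$ of $\fg$. The orthogonal sum of the above forms restricts on $\fh$ to
the form induced by $\varphi([x,y])$, whose radical is $\fh\cap\fh^\perp$. Now \eqref{rank} follows from
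Theorem \ref{orbit} for $\tilde H$.
\end{proof}

\subsection{Proof of Theorem D}\label{proofD}
Let $Q$ be given by $H$ and $\chi$, and fix a prime $p$ dividing $\nu$. Choose a Sylow $p$-subgroup
$\bar H^{(p)}$ of $\bar H$, and a Sylow $p$-subgroup $G^{(p)}=\prod_iG_i^{(p)}$ of $G$ which contains it. Denote
their preimages by $H^{(p)}\leq E^{(p)}$. By Lemma \ref{sylow}, applied at every site, $E^{(p)}$ is a tensor
product of nice error groups on a space $V^{(p)}$ of dimension $\nu_p$, and $V$ is a multiple of $V^{(p)}$.

Let $\chi^{(p)}$ be an irreducible constituent of least degree of the restriction of $\chi$ to $H^{(p)}$. We claim
that
\begin{equation}\label{ppart}
\chi^{(p)}(1)=\chi(1)_p.
\end{equation}
The degrees of all the constituents are powers of $p$, so $\chi^{(p)}(1)$ divides $\chi(1)$. This settles the first
case of \eqref{cases}. In the second case, note that $\chi^{(p)}$ occurs in $V^{(p)}$, so $V^{(p)}$ occurs in the
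module induced from $\chi^{(p)}$. The index of $H^{(p)}$ in $E^{(p)}$ is $\nu_p/K_p$, whence
$\chi^{(p)}(1)\geq K_p=\chi(1)_p$. This proves \eqref{ppart}.

Apply Proposition \ref{lin} to $H^{(p)}$ and $\chi^{(p)}$. We obtain a symplectic group
$\fg=\bigoplus_i\fg_i$ of order $\nu_p^2$ and a subgroup $\fh$. By \eqref{proj}, \eqref{rank} and \eqref{ppart},
the isotropic subgroup $S_p=\fh\cap\fh^\perp$ has order $\nu_p/K_p$. Comparing with \eqref{cases}, we see that
$S_p=\fh$ in the first case and $S_p=\fh^\perp$ in the second. In both cases
\begin{equation}\label{pair}
\{S_p,S_p^\perp\}=\{\fh,\fh^\perp\}.
\end{equation}

Let $I$ be correctable for $Q$. The intersection $\bar H^{(p)}\cap G_I$ is a Sylow subgroup of the normal subgroup
$\bar H\cap G_I$ of $\bar H$, and the projection of $\bar H^{(p)}$ to $G_I$ is a Sylow subgroup of $\bar H_I$. So
the $p$-part of \eqref{identity} reads
$$|\fh_I|\cdot|\fh\cap\fg_I|=|\fg_I|,$$
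where $\fh_I$ is the projection of $\fh$ to $\fg_I=\bigoplus_{i\in I}\fg_i$. On the other hand,
$\fh^\perp\cap\fg_I$ is the orthogonal complement of $\fh_I$ in $\fg_I$, and has order $|\fg_I|/|\fh_I|$. Thus
$\fh$ and $\fh^\perp$ meet $\fg_I$ in subgroups of the same order. Since $S_p\leq S_p^\perp$, we deduce from
\eqref{pair} that
\begin{equation}\label{equal}
S_p^\perp\cap\fg_I=S_p\cap\fg_I=\fh\cap\fg_I.
\end{equation}
If $I$ is pure for $Q$, this group is trivial by Lemma \ref{counting}.

Finally, let $p$ vary. For each $i$, the orthogonal sum over $p$ of the groups $\fg_i$ is a symplectic abelian
group of order $q_i^2$. It is therefore the index group of a nice error group on $V_i$. The subgroup
$S=\bigoplus_pS_p$ is isotropic of order $\nu/K$, and defines a Pauli stabilizer code $Q'$ of dimension $K$. By
\eqref{stabcrit} and \eqref{equal}, $Q'$ has the required properties. \qed

\subsection{Proof of Theorem E}\label{proofE}
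By Lemma \ref{counting}, for every set $I$ of at most $d-1$ sites,
\begin{equation}\label{purity}
\bar H_I=G_I\quad\text{and}\quad\bar H\cap G_I=1.
\end{equation}
We can now adapt Forney's commutator argument for classical group codes \cite{For}.

(1) Fix a site $i$ and elements $x_0,\dots,x_c\in G_i$. Choose sets $J_0,\dots,J_c$ of at most $d-2$ sites each,
none containing $i$, whose union misses at most $d-1$ sites. This is possible because
$n-(c+1)(d-2)\leq d-1$. By \eqref{purity} there are $h_j\in\bar H$ such that $h_j$ has coordinate $x_j$ at $i$ and
is trivial on $J_j$. The iterated commutator $[h_0,\dots,h_c]$ is trivial on every $J_j$, and so it is trivial by
\eqref{purity}. Its $i$-th coordinate is $[x_0,\dots,x_c]$, which proves (1).

(2) By \eqref{cases}, $|\bar H|=q^{2k}$, where $k=d-1$ in the first case and $k=n-d+1$ in the second. The projection
of $\bar H$ to any $k$ sites is bijective, since by \eqref{purity} it is onto in the first case and injective in the
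second. As $n\geq2d-2$, we have $2\leq k<n$.

Fix a site $i$, two other sites $a$ and $b$, and a set $J$ of $k-2$ further sites. Given $x,y\in G_i$, choose
$h,h'\in\bar H$ with $i$-th coordinates $x$ and $y$, which are trivial on $J\cup\{a\}$ and on $J\cup\{b\}$
respectively. Then $[h,h']$ is trivial on $k$ sites, hence trivial, and so $[x,y]=1$.

The last assertion of the theorem follows from Lemma \ref{pauli}. \qed

\subsection{Examples}\label{examples}
The first example shows that the codes in Theorem D need not be Clifford codes for $E$, and that the assumption
$d\geq3$ is needed in Theorem E(2).

\begin{example}\label{diagonal}
Let $E_1=E_3$ be any nice error group in dimension $q$ with non-abelian index group, and let $E_2=E_4$ be its
complex conjugate. Let $Q$ be the common fixed space of the operators $g\otimes\bar g\otimes g\otimes\bar g$, where
$g\in E_1$ and $\bar g$ is the complex conjugate matrix. This is a weak stabilizer code, of dimension $q^2$ by
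\eqref{proj}. For an operator $X$ on one site, $\Pi X\Pi$ does not change when $X$ is replaced by the average of its
conjugates under the error group of that site. This average is a scalar, so $Q$ is pure of distance $2$.

Suppose that $Q$ were an isotypic component of some $N\lhd E$. By Lemma \ref{counting}, $\bar N$ would project onto
$G_1$ and meet it trivially. By \eqref{comm}, $G_1$ would then be abelian, a contradiction. \qed
\end{example}

The second example shows that Theorem D, unlike Theorems A and B, fails for error groups which are not nice. Its
parameters are not new, see \cite{RHSS,SSW}.

\begin{example}\label{frames}
Let the symmetric group $S_3$ act irreducibly on $\C^2$. Together with $\T$ it generates an error group whose index
group $S_3$ has abelian Sylow subgroups. The invariants of the diagonal action on five qubits form a weak stabilizer
code of dimension $(2^5-2)/6=5$. It has distance at least $2$ by the averaging argument of Example \ref{diagonal}.
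However, a Pauli stabilizer code of distance at least $2$ on five qubits has dimension at most $4$ \cite{CRSS}. \qed
\end{example}

\end{document}
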